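\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myclm}[mythm]{Claim}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\List}{List}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\prAM}{\mathsf{prAM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\AMCSP}{\mathsf{AMCSP}}
\newcommand{\Game}{\mathsf{Game}}

\begin{document}

\title{The Exact Threshold in the PCP Characterization of $\AM$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

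\begin{abstract}
Drucker showed that, for some $\eps>0$, it is $\prAM$-complete to decide whether a stochastic 2-CSP is satisfiable for every setting of its random bits, or has optimum below $1-\eps$ for all but an exponentially small fraction of settings. We find the optimal form of this theorem. It holds for every $\eps<1/3$, while for $\eps\ge 1/3$ the problem is in $\NP$. More generally, for constraints of arity $k$ and random variables with $q$ values, the threshold for the soundness is $q/(q^{k-1}+q-1)$. We also determine the best exponent in the error probability. Every choice of soundness and exponent, including those on the boundary, gives a problem that is either in $\NP$ or, over a large enough constant alphabet, $\prAM$-complete.

The threshold does not move when the players alternate many times. Above it, games with logarithmically many rounds are complete for the corresponding Arthur--Merlin class, and unrestricted games are $\PSPACE$-complete. At or below it, all of these problems are in $\NP$. This gives the optimal soundness in theorems of Arnon, Chiesa and Yogev and of Condon, Feigenbaum, Lund and Shor.
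\end{abstract}

\section{Introduction}

\subsection{Background: PCPs for Arthur--Merlin games}

A \emph{$k$-CSP} is a list of constraints, each reading at most $k$ variables. By the PCP Theorem, it is $\NP$-hard to tell satisfiable 2-CSPs from those in which every assignment satisfies less than an $s$ fraction of the constraints, for some \emph{soundness} $s<1$. By the parallel repetition theorem~\cite{Raz}, any constant $s>0$ will do if the alphabet is a large enough constant.

Drucker~\cite{Dru} proved an analogue of the PCP Theorem for $\AM$. Arthur sets some Boolean variables $r$ of a 2-CSP $\psi(r,z)$ at random, and Merlin then sets the remaining variables $z$. It is $\prAM$-complete to decide whether Merlin can always satisfy every constraint, or whether, except with probability $\exp(-\Omega(|r|))$, he cannot satisfy a $1-\eps$ fraction. Earlier, Condon, Feigenbaum, Lund and Shor~\cite{CFLS} had shown that such games with polynomially many rounds are $\PSPACE$-hard to approximate. Later, Arnon, Chiesa and Yogev extended Drucker's theorem to general interactive proofs~\cite{ACYa}. They also showed that constant-arity games with $O(R)$ rounds are $\AM[R]$-hard to approximate whenever $R=O(\log n)$~\cite{ACYb}.

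These results give an unspecified constant gap. One can lower the soundness by taking conjunctions of constraints, but this raises the arity. Parallel repetition keeps the arity fixed by bundling variables, and Arthur's independent variables cannot be bundled in this way. To our knowledge, the best soundness was not known for any arity.

\subsection{Our results}

Fix $k,q\ge2$. Arthur's variables take values in $\Z_q=\{0,\dots,q-1\}$, and Merlin's take values in a finite alphabet $\Sigma$. A constraint reads at most $k$ variables in total. Write $\Val_\psi(r,z)$ for the fraction of satisfied constraints. For $s\in(0,1)$ and $c>0$, let $\AMCSP_{s,c}$ be the following promise problem on $k$-CSPs $\psi(r,z)$ with $\ell=|r|\ge1$:
\begin{align*}
\text{YES:}&\quad\text{for every $r$ there is a $z$ with }\Val_\psi(r,z)=1;\\
\text{NO:}&\quad\Pr_r\bigl[\max_z\Val_\psi(r,z)\ge s\bigr]\le 2^{-c\ell}.
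\end{align*}
Drucker's theorem concerns $k=q=2$, some $s<1$, and some $c>0$. For $\theta\in[1/q,1]$ define
$$
\sigma(\theta)=\frac{1}{\theta^{2-k}+1-\theta},\qquad
D(\theta)=\theta\log(q\theta)+(1-\theta)\log\frac{q(1-\theta)}{q-1},
$$
with logarithms to base 2. Both functions are continuous and strictly increasing, with $\sigma(1)=1$ and $D(1/q)=0$. Put
$$
s^*=\sigma(1/q)=\frac{q}{q^{k-1}+q-1},\qquad\qquad c^*(s)=D(\sigma^{-1}(s))\quad\text{for }s>s^*.
$$

\begin{mythm}\label{thm:one}
Fix $k,q\ge2$, $s\in(0,1)$ and $c>0$.
\begin{itemize}
\item[(\ref{thm:one}.i)] If $s>s^*$ and $c<c^*(s)$, then $\AMCSP_{s,c}$ is $\prAM$-complete for some finite $\Sigma$.
\item[(\ref{thm:one}.ii)] In every other case, $\AMCSP_{s,c}$ is in $\NP$ for every finite $\Sigma$.
\end{itemize}
\end{mythm}

For $k=q=2$ we get $s^*=2/3$ and $c^*(s)=1-H(2-1/s)$, where $H$ is the binary entropy. So Drucker's $\eps$ can be any constant below $1/3$, and it cannot be $1/3$ unless $\AM=\NP$. For $q=2$ and $k=3,4$ the thresholds are $2/5$ and $2/9$. The alphabet in (\ref{thm:one}.i) must grow as $s$ approaches $s^*$, unless $\AM=\NP$ (Claim~\ref{clm:alphabet}). In case (\ref{thm:one}.ii) the problem is $\NP$-hard for large $\Sigma$ by~\cite{Raz}, so that case is classified exactly too.

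Now let the players alternate. In an \emph{$R$-round game} the variables are set in blocks $r^1,z^1,\dots,r^R,z^R$, some of which may be empty. Merlin sees all earlier blocks when he moves. Let $\opt(\psi)$ be the expectation of $\Val_\psi$ under his best strategy, and let $\Game_s$ be the problem of distinguishing $\opt(\psi)=1$ from $\opt(\psi)<s$.

\begin{mythm}\label{thm:many}
Fix $k,q\ge2$ and $s\in(0,1)$. If $s\le s^*$, then $\Game_s$ is in $\NP$ for every finite $\Sigma$. If $s>s^*$, then there is a finite $\Sigma$ for which the following hold.
\begin{itemize}
\item[(\ref{thm:many}.i)] $\Game_s$ is $\PSPACE$-complete.
\item[(\ref{thm:many}.ii)] If $R(n)=O(\log n)$, every problem in $\prAM[R]$ reduces to $\Game_s$ on games with $O(R(n))$ rounds.
\item[(\ref{thm:many}.iii)] For every $s'<1$, the problem $\Game_{s'}$ with any fixed arity and alphabets reduces to $\Game_s$. The reduction maps $R$-round games to $O(R^d)$-round games, for a constant $d$.
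\end{itemize}
\end{mythm}

Thus binary constraints and Boolean randomness give a problem that is in $\NP$ at soundness $2/3$ and is $\PSPACE$-complete at every larger soundness. Part (\ref{thm:many}.ii) makes the games with $O(\log n)$ rounds complete for $\prAM[O(\log n)]$. Part (\ref{thm:many}.iii) shows that, up to a polynomial change in the number of rounds, there is no second threshold between $s^*$ and $1$.

The closest result of this form that we know is due to Hirahara and Ohsaka~\cite{HO}. They locate the boundary between $\NP$ and $\PSPACE$-hardness at $2^{1-k}$ for a different problem, $k$-CSP reconfiguration.

\subsection{Our methods}

The number $2/3$ comes from two strategies. Suppose a fraction $p$ of the constraints of a YES instance involve an Arthur bit. Merlin can satisfy all of these by choosing each of his variables separately. He can also ignore $r$ and play an assignment that is perfect for some other string, which satisfies a $1-p/2$ fraction on average. Both guarantees have short certificates, and $\max(p,1-p/2)\ge2/3$.

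For hardness we build instances in which nothing beats these two strategies. As in~\cite{Dru}, we start from randomness-efficient error reduction and a PCP of proximity (PCPP)~\cite{BGH,DR,Din}. Merlin's variables then make claims about $r$. We arrange that whenever a variable is even slightly consistent with a table supplied by Merlin, its claims are hardly better than guesses. This is the kind of guarantee given by decodable PCPs~\cite{MR,DH}. Gur, Minzer, Weissenberg and Zheng~\cite{GMWZ} obtain low-soundness three-query PCPPs by decoding a symbol and comparing it with the input, and one branch of our test does likewise.

We prove the decoding statement that we need directly (Lemma~\ref{lem:compress}). It is a version of the local-structure step in direct product testing~\cite{DG,IKW}, phrased as a sample compression scheme in the sense of~\cite{LW}. The decoded function depends only on the table and a constant amount of advice, which is what we need when the table is sent in an early round.

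With many rounds, Merlin could fake the randomness of a few rounds at almost no cost. We first make the protocol sound even if he fakes nearly all of them. For $R=O(\log n)$ we use the idea of~\cite{ACYb} of running a copy on every $R$-subset of the rounds. For general $R$ we use a tree of time scales. The analysis is in the style of round-by-round soundness~\cite{CCH}. A further difficulty is that checking Merlin's early messages and checking a final PCPP with separate constraints would offer him a third way to cheat. We therefore have him send a PCPP in every round, so that one comparison checks both.

\section{Preliminaries}

\subsection{Basic definitions}

We write $[n]=\{1,\dots,n\}$. Distance and agreement between strings are always relative, that is, fractions of the coordinates. A CSP may list a constraint several times. Reductions are deterministic, many-one, and run in polynomial time. A promise problem is \emph{in $\NP$} if some $\NP$ language contains all of its YES instances and none of its NO instances.

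We use two standard estimates for a uniform $r\in\Z_q^n$ and a fixed $x\in\Z_q^n$. For $\theta\ge1/q$, their agreement is at least $\theta$ with probability at most $2^{-D(\theta)n}$. For an integer $a\in[n/q,n]$, it is exactly $a/n$ with probability at least $2^{-D(a/n)n}/(n+1)$.

We also put
$$
F(p,\theta)=(1-p)\theta^{k-2}+p\theta^{k-1}.
$$
This is nonincreasing in $p$ and nondecreasing in $\theta$, and $F(\sigma(\theta),\theta)=\sigma(\theta)$.

\subsection{PCPPs and samplers}

\begin{mylem}\label{lem:pcpp}
For every finite $\Gamma$ there are a finite $\Sigma_0\supseteq\Gamma\cup\{0,1\}$, a constant $\beta\in(0,1]$, and a polynomial-time algorithm with the following behavior. Given a circuit $C$ defining $A=\{x\in\Gamma^n:\exists w\ C(x,w)=1\}$, it outputs a 2-CSP $\varphi$ over $\Sigma_0$ whose variables include $x_1,\dots,x_n$. Every $x\in A$ extends to a satisfying assignment. If an assignment violates a fraction $\nu<\beta$ of the constraints, then its $x$-part is within distance $\nu/\beta$ of a member of $A$.
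\end{mylem}

\begin{proof}
For Boolean $x$ this is~\cite[Lemma 9(i)]{Dru}, a consequence of Dinur's PCPP~\cite{Din}. In general, introduce $O(1)$ auxiliary bits to encode each $x_i$, and apply the Boolean case to the encodings of $A$. Give those constraints half the weight. Give the other half to constraints that check each bit against its symbol $x_i$ and reject symbols outside $\Gamma$. Only a constant factor is lost in $\beta$.
\end{proof}

The next lemma is the usual translation of extractors into samplers~\cite{Zuc}.

\begin{mylem}\label{lem:sampler}
Fix $q,q'\ge2$. Given $n,m\ge1$ and $\gamma\in(0,1)$, there are $N=\poly(n,m,1/\gamma)$ maps $H_1,\dots,H_N:\Z_q^n\to\Z_{q'}^m$, computable in time $\poly(n,m,1/\gamma)$, with the following property. For any $f_1,\dots,f_N:\Z_{q'}^m\to[0,1]$, at most $2^{O(m+\log(n/\gamma))}$ strings $r$ satisfy
$$
\frac1N\sum_{i} f_i(H_i(r))>\frac1N\sum_i\bE[f_i]+\gamma .
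$$
\end{mylem}

\begin{proof}
By~\cite{GUV} (see~\cite{RSW} for making an extractor strong), there are explicit strong extractors on $O(n)$ input bits with error $\gamma/2$, seed length $O(\log(n/\gamma))$, and $m'$ output bits, for min-entropy $b=O(m'+\log(n/\gamma))$. Take $m'=O(m+\log(1/\gamma))$ so that a uniform $m'$-bit integer modulo $(q')^m$ is $\gamma/2$-close to uniform. Let $H_i(r)$ be the output on seed $i$, reduced modulo $(q')^m$. If $2^b$ or more strings satisfied the inequality, the uniform distribution on them would contradict the extractor property. (If $b$ exceeds the input length, the bound is trivial.)
\end{proof}

\subsection{Promise problems and general games}

A \emph{general game} is defined like an $R$-round game, except that a constraint may be any circuit reading any specified set of variables, and Arthur's alphabet may be any fixed $\Z_{q'}$. The class $\prAM[R]$ consists of the promise problems that reduce to general games with $R(n)$ rounds, $q'=2$, and a single constraint, with $\opt=1$ on YES instances and $\opt\le1/3$ on NO instances. As in~\cite{Dru}, completeness is perfect. We write $\prAM=\prAM[1]$.

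The main theorem of~\cite{CFLS} states that $\PSPACE$ has debates against a random player, with perfect completeness, whose verifier tosses $O(\log n)$ coins and reads $O(1)$ bits. With one constraint for each outcome of the coins, it reads as follows.

\begin{mythm}[\cite{CFLS}]\label{thm:cfls}
For some constant arity and some $s'<1$, the problem $\Game_{s'}$ with all variables Boolean is $\PSPACE$-hard.
\end{mythm}

\section{A Compression Lemma and a Test}\label{sec:test}

Let $X$ be a finite set of variables with values in $\Sigma_0$. A \emph{table} is any map $B:X^h\to\Sigma_0^h$. An honest table applies one assignment to every coordinate. A \emph{view} is a finite set of \emph{slots} with a probability distribution $\mu$, in which each slot $\omega$ carries a variable $x(\omega)\in X$ and a value $y(\omega)\in\Sigma_0$. Different slots may carry the same variable. The \emph{consistency} of the view with $B$ is
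$$
\pi=\Pr_{\omega_1,\dots,\omega_h\sim\mu}\bigl[B(x(\omega_1),\dots,x(\omega_h))=(y(\omega_1),\dots,y(\omega_h))\bigr].
$$
We show that a view with noticeable consistency can be nearly reconstructed from $B$ and a constant number of its slots.

\begin{mylem}\label{lem:compress}
For all $\delta,\eta\in(0,1)$ there are integers $h,M$ such that the following holds for every $X$, $\Sigma_0$ and table $B:X^h\to\Sigma_0^h$. To each \emph{key} $\kappa\in[h]\times(X\times\Sigma_0)^M$ one can attach an assignment $f_\kappa:X\to\Sigma_0$, depending only on $B$ and $\kappa$. For every view with consistency at least $\delta$, there is a key $\kappa$, all of whose pairs have the form $(x(\omega),y(\omega))$, such that
$$
\Pr_{\omega\sim\mu}[f_\kappa(x(\omega))\ne y(\omega)]\le\eta .
$$
\end{mylem}

\begin{proof}
Choose $h\ge24/(\eta\delta^2)$ and $L$ with $e^{-\delta L/2}\le\eta/2$, and let $M=L(h-1)$. Read a key as an index $j\in[h]$ followed by $L$ lists, each giving a variable and a value for every coordinate other than $j$. To compute $f_\kappa(x)$, insert $x$ at coordinate $j$ of each list and apply $B$ to the variables. A list \emph{responds} if the $h-1$ outputs outside coordinate $j$ equal its recorded values. Let $f_\kappa(x)$ be the $j$-th output for the first list that responds, or a default value if none does.

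Fix a view with $\pi\ge\delta$. Let $E$ be the event in the definition of $\pi$, and let $E_j$ be the event that equality fails in coordinate $j$ and only there. Put
$$
g_j(\omega)=\Pr[E\mid\omega_j=\omega],\qquad b_j(\omega)=\Pr[E_j\mid\omega_j=\omega].
$$
The $E_j$ are disjoint, so $\sum_j\bE[b_j]\le1$. The random variables $g_j(\omega_j)-\pi$ are the projections of $1_E$ onto mutually orthogonal subspaces, so $\sum_j\Var(g_j)\le1$. Fix $j$ with $\bE[b_j]+\Var(g_j)\le2/h$.

Form a key from this $j$ and $M$ slots drawn independently from $\mu$. On input $x(\omega)$, each list independently responds with $y(\omega)$ with probability $g_j(\omega)$, and with another value with probability $b_j(\omega)$. If $g_j(\omega)\ge\delta/2$, the chance that $f_\kappa(x(\omega))\neq y(\omega)$ is therefore at most $2b_j(\omega)/\delta+e^{-\delta L/2}$. By Chebyshev's inequality, $\Pr_\omega[g_j(\omega)<\delta/2]\le8/(h\delta^2)$. The expected error is thus at most
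$$
\frac8{h\delta^2}+\frac4{h\delta}+\frac\eta2\le\eta,
$$
and some key achieves this bound.
\end{proof}

A function determined by only a few members of a sample behaves on the sample as it does on the whole space.

\begin{mylem}\label{lem:sample}
Let $\xi_1,\dots,\xi_T$ be independent copies of a random variable, with $T\ge(4M+2)/\eta$. Let $\Phi$ be a $[0,1]$-valued function on its range, determined by the $\xi_j$ at $2M+1$ or fewer fixed indices. Except with probability $2e^{-\eta^2T/4}$, the average of $\Phi(\xi_1),\dots,\Phi(\xi_T)$ is within $\eta$ of the mean of $\Phi$ on a fresh copy.
\end{mylem}

\begin{proof}
Condition on the samples at the fixed indices. They affect the deviation by at most $\eta/2$. Apply Hoeffding's inequality, with deviation $\eta/2$, to the remaining samples, of which there are at least $T/2$.
\end{proof}

\paragraph{Constants.} Given $s>s^*$, fix $1/q<\theta_0<\theta<1$ with $\sigma(\theta)<s$. Since $F(\sigma(\theta),\theta)=\sigma(\theta)$, we can fix a rational $p\in(0,1)$ near $\sigma(\theta)$ and a rational $\delta>0$ such that
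$$
s_0:=\max\{p,F(p,\theta)\}\quad\text{satisfies}\quad s_0+7\delta<s .
$$
Each reduction will next choose a small $\eta$, take $h,M$ from Lemma~\ref{lem:compress}, and finally choose a large constant $T$.

\paragraph{The test.} Both reductions use the following test. The entries of a table $B$ are Merlin variables. The value of one further Merlin variable $z_u$ is either \emph{ill-formed}, or specifies the values in a view together with $T$ \emph{claims}. A claim states that a certain Arthur variable has a certain value. The slots, their variables, and the Arthur variables named in the claims are fixed in advance. The test rejects if $z_u$ is ill-formed. Otherwise:
\begin{itemize}
\item With probability $1-p$, it draws $h$ slots from $\mu$ and checks that the corresponding entry of $B$ equals their values. It also checks $k-2$ independent uniform claims.
\item With probability $p$, it checks $k-1$ independent uniform claims.
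\end{itemize}
Either branch reads at most $k$ variables. If the view has consistency $\pi$ and a fraction $\alpha$ of the claims are true, the test accepts with probability $(1-p)\pi\alpha^{k-2}+p\alpha^{k-1}$. Call the view and its claims \emph{strong} if $z_u$ is well-formed, $\pi\ge\delta$, and $\alpha\ge\theta$. Then
\begin{equation}\label{eq:test}
\Pr[\text{the test accepts}]\le s_0+\delta\qquad\text{unless they are strong.}
\end{equation}
The test's random choices will have constantly many outcomes, with fixed rational probabilities. So it becomes an unweighted list of constraints after repeating each outcome a suitable number of times.

\section{Membership in $\NP$}

Call a constraint \emph{simple} if it reads at most one Merlin variable. In this section $p$ denotes the fraction of simple constraints in the given instance. An instance is \emph{locally winnable} if the following two conditions hold.
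\begin{enumerate}
\item Every constraint that reads no Merlin variable is identically true.
\item For each Merlin variable $z_i$ and each setting of the Arthur variables that precede it, some value of $z_i$ satisfies all the simple constraints on $z_i$, whatever the later Arthur variables are.
\end{enumerate}
Every instance with $\opt=1$ is locally winnable. In a locally winnable instance Merlin can always achieve $\Val_\psi\ge p$.

Local winnability can be decided in polynomial time. Indeed, condition 2 fails for $z_i$ exactly when the following choice is possible. For each $a\in\Sigma$, pick a simple constraint on $z_i$ and values for its Arthur variables that falsify it when $z_i=a$, in such a way that these partial assignments agree on the variables preceding $z_i$. Since $\Sigma$ and $k$ are fixed, there are polynomially many choices to try.

\begin{proof}[Proof of Theorem~\ref{thm:many} for $s\le s^*$]
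The verifier checks local winnability and asks for one satisfying assignment $(r',z')$. YES instances are accepted. Suppose $\psi$ is accepted. If $p\ge s^*$, then $\opt(\psi)\ge s^*$. Otherwise let Merlin play $z'$ regardless of Arthur's moves. A constraint holds whenever its Arthur variables agree with $r'$. A simple constraint is identically true or reads at most $k-1$ Arthur variables, and any other constraint reads at most $k-2$. Hence $\opt(\psi)\ge F(p,1/q)\ge F(s^*,1/q)=s^*$. In either case $\psi$ is not a NO instance.
\end{proof}

\begin{proof}[Proof of (\ref{thm:one}.ii)]
There is a $\theta\in(1/q,1)$ with $s\le\sigma(\theta)$ and $c\ge D(\theta)$. Take $\theta=\sigma^{-1}(s)$ if $s>s^*$, and take $\theta$ close to $1/q$ otherwise. Raising $s$ and lowering $c$ only enlarges the set of NO instances, so we may assume $s=\sigma(\theta)$ and $c=D(\theta)$. We may also assume that $\ell$ exceeds any given constant, since otherwise the certificate can list a satisfying $z$ for every $r$.

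Fix an integer $C\ge3/c$, and put $j=\lceil C\log\ell\rceil$ and $n=\ell-j$. The verifier checks local winnability. For each of the polynomially many $w\in\Z_q^j$, it asks for a $z(w)$ with $\Val_\psi((w,0^n),z(w))=1$. YES instances are accepted.

Suppose $\psi$ is accepted. If $p\ge s$, Merlin achieves $s$ for every $r$ and we are done, so let $p<s$. Fix $w$, and let $v\in\Z_q^n$ be uniform among the strings with exactly $a=\lceil\theta n\rceil+k$ zeros. Any $i\le k-1$ given coordinates of $v$ are all zero with probability at least $(\theta+1/n)^i$. Counting Arthur variables as in the previous proof gives
$$
\bE_v\bigl[\Val_\psi((w,v),z(w))\bigr]\ge F(p,\theta+1/n)\ge F(s,\theta+1/n)\ge s+\frac{s\theta^{k-2}}n .
$$
As $\Val_\psi\le1$, the value is at least $s$ for an $\Omega(1/n)$ fraction of these $v$. Since $D(a/n)=c+O(1/n)$, the strings with exactly $a$ zeros have density $\Omega(2^{-cn}/n)$. All this holds for every $w$, so
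$$
\Pr_r\bigl[\max_z\Val_\psi(r,z)\ge s\bigr]=\Omega(2^{-cn}/n^2)=\Omega(2^{-c\ell}\,2^{cj}/\ell^2)=\Omega(\ell\,2^{-c\ell}).
$$
For large $\ell$ this exceeds $2^{-c\ell}$, so $\psi$ is not a NO instance.
\end{proof}

\begin{myclm}\label{clm:alphabet}
For each finite $\Sigma$ there is an $s_1>s^*$ such that $\AMCSP_{s,c}\in\NP$ for all $s<s_1$ and $c>0$.
\end{myclm}

\begin{proof}
The verifier checks local winnability and one satisfying assignment. For each constraint, it also checks that this constraint and the simple constraints on its Merlin variables are jointly satisfiable for every $r$. This is the same check as before, with those variables treated as a single variable. Now let Merlin choose each $z_i$ uniformly among the values that satisfy its simple constraints. Every other constraint then holds with probability at least $|\Sigma|^{-k}$. So an accepted instance has
$$
\opt(\psi)\ge s_1:=\min_{0\le p\le1}\max\{p+(1-p)|\Sigma|^{-k},\,F(p,1/q)\}.
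$$
The first term exceeds $s^*$ for $p\ge s^*$, and the second exceeds it for $p<s^*$. By compactness $s_1>s^*$. Thus $\max_z\Val_\psi(r,z)\ge s$ with probability at least $s_1-s$, which exceeds $2^{-c\ell}$ for large $\ell$. Small $\ell$ is handled as before.
\end{proof}

\section{Optimal PCP Characterization of $\prAM$}

\begin{proof}[Proof of (\ref{thm:one}.i)]
For membership, Arthur sends $r$ and accepts if Merlin's reply satisfies every constraint. The error is at most $2^{-c}$, and constantly many repetitions reduce it to $1/3$.

For hardness, choose the constants of Section~\ref{sec:test} with $D(\theta_0)>c$. This is possible because $c<c^*(s)$. Put $\zeta=D(\theta_0)-c$. Take $\Sigma_0,\beta$ from Lemma~\ref{lem:pcpp} with $\Gamma=\Z_q$. Choose $\eta$ with $4\eta<\beta$ and $4\eta+4\eta/\beta\le\theta-\theta_0$.

\paragraph{Construction.} Fix an input to a $\prAM$ problem, and let $C(\rho,w)$ be Arthur's decision circuit, with $\rho\in\{0,1\}^m$. Apply Lemma~\ref{lem:sampler} with $\gamma=1/3$ and input length $\ell$, and put
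$$
A=\{r\in\Z_q^\ell:\ \exists w_1,\dots,w_N\ \forall i\ \ C(H_i(r),w_i)=1\}.
$$
On a YES input, $A=\Z_q^\ell$. On a NO input, $|A|\le2^{O(m+\log\ell)}\le2^{\zeta\ell}$, if $\ell$ is a large enough constant multiple of $m$. Let $\varphi$ be the 2-CSP for $A$ from Lemma~\ref{lem:pcpp}, with variable set $X\supseteq\{x_1,\dots,x_\ell\}$. All its variables are distinct from Arthur's variables $r_1,\dots,r_\ell$.

Merlin has a variable for each entry of a table $B:X^h\to\Sigma_0^h$. He also has a variable $z_u$ for each \emph{sample} $u=((i_1,C_1),\dots,(i_T,C_T))$, where $i_j\in[\ell]$ and $C_j$ is a constraint of $\varphi$. The view of $u$ has $3T$ equally likely slots: for each $j$, one carries $x_{i_j}$ and two carry the variables of $C_j$. The variable $z_u$ gives a value to each slot, and is well-formed if it satisfies every $C_j$. Its $j$-th claim is that $r_{i_j}$ equals the value in the slot carrying $x_{i_j}$. We use the alphabet $\Sigma=\Sigma_0^{\max(h,3T)}$ and ignore unused coordinates.

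The instance $\psi$ picks $u$ uniformly and runs the test. It has polynomial size.

\paragraph{Completeness.} For any $r$, Merlin extends $x=r$ to a satisfying assignment of $\varphi$ and uses it to fill in $B$ and every $z_u$. All constraints hold.

\paragraph{Soundness.} Except with probability $|A|\,2^{-D(\theta_0)\ell}\le2^{-c\ell}$, the string $r$ has agreement less than $\theta_0$ with every member of $A$. Fix such an $r$, and fix any $z$, hence a table $B$.

A \emph{description} consists of an index in $[h]$, a sequence of $M$ slots, and $M$ values in $\Sigma_0$. There are $h(3T|\Sigma_0|)^M$ descriptions. Given $u$, a description yields a key, and so an assignment $f:X\to\Sigma_0$ that depends on at most $M$ of the pairs $(i_j,C_j)$. Call $u$ \emph{typical} if, for the assignment $f$ of every description:
\begin{itemize}
\item the fraction of $j$ for which $f$ violates $C_j$ is within $\eta$ of the fraction of all constraints of $\varphi$ that $f$ violates;
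\item the fraction of $j$ with $f(x_{i_j})=r_{i_j}$ is within $\eta$ of the fraction of $i\in[\ell]$ with $f(x_i)=r_i$.
\end{itemize}
By Lemma~\ref{lem:sample}, $u$ is atypical with probability at most $4h(3T|\Sigma_0|)^Me^{-\eta^2T/4}$. Choose $T$ so that this is at most $\delta$.

Suppose a typical $u$ had a strong view. By Lemma~\ref{lem:compress}, the assignment $f$ of some description would differ from $z_u$ on at most $3\eta T$ slots. It would violate at most a $3\eta$ fraction of the $C_j$, and hence at most a $4\eta$ fraction of $\varphi$. Its $x$-part would then be within $4\eta/\beta$ of some $x\in A$. Also $f(x_{i_j})=r_{i_j}$ for at least a $\theta-3\eta$ fraction of $j$, so the $x$-part of $f$ would have agreement at least $\theta-4\eta$ with $r$. Then $x$ and $r$ would have agreement at least $\theta-4\eta-4\eta/\beta\ge\theta_0$, contrary to the choice of $r$.

So no typical $u$ has a strong view, and~\eqref{eq:test} gives $\Val_\psi(r,z)\le s_0+2\delta<s$.
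\end{proof}

\section{Games with Many Rounds}

A \emph{$K$-round protocol} $\cP$ has transcripts $a_1,\rho_1,\dots,a_K,\rho_K$. Merlin's messages $a_t$ are strings of a fixed length, and Arthur's \emph{challenges} $\rho_t$ lie in $\Z_q^\ell$. A \emph{$t$-prefix} is a sequence $\tau=(a_1,\rho_1,\dots,\rho_{t-1},a_t)$. For $t'\le t$, we write $\tau[t']$ for its initial $t'$-prefix. The protocol is given by a circuit that declares each prefix \emph{legal} or not. Its size $|\cP|\ge2$ is at least the length of a transcript.

The protocol is \emph{winnable} if Merlin has a strategy that keeps every prefix legal, whatever the challenges. It is \emph{$(\delta,\zeta)$-resilient} if each prefix $\tau$ can be given an \emph{escape set} $\Esc(\tau)\subseteq\Z_q^\ell$ of size at most $2^{\zeta\ell}$, so that for every $t$ and every legal $t$-prefix $\tau$ the set
$$
G(\tau)=\{t'<t:\ \rho_{t'}\notin\Esc(\tau[t'])\}
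$$
has at most $\delta K$ elements. The escape sets need not be efficiently computable.

\subsection{From resilient protocols to games}

\begin{mylem}\label{lem:compile}
For each $s>s^*$ there are constants $\delta,\zeta,C>0$, a finite $\Sigma$, and a polynomial-time algorithm that maps every $K$-round protocol $\cP$ with $K\ge1/\delta$ and $\ell\ge C\log|\cP|$ to a $(K+1)$-round game $\psi$ of arity $k$. If $\cP$ is winnable, then $\opt(\psi)=1$. If $\cP$ is $(\delta,\zeta)$-resilient, then $\opt(\psi)<s$.
\end{mylem}

\begin{proof}
Use the constants of Section~\ref{sec:test}, and put $\zeta=D(\theta_0)/2$. Let $\Enc$ be a polynomial-time code from prefixes to $\{0,1\}^m$, with distance at least an absolute constant $\Delta>0$. By repeating codewords, assume that $\ell$ divides $m$. For $i\in[m]$, let $\bar i\in[\ell]$ be its residue modulo $\ell$.

Let $\Gamma=(\{0,1\}\times\Z_q)\cup\{*\}$. The \emph{record} of a $t$-prefix $\tau$ is the word $W_\tau\in\Gamma^{[K]\times[m]}$ given by
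$$
W_\tau(t',i)=\begin{cases}\bigl(\Enc(\tau[t'])_i,\ \rho_{t'}(\bar i)\bigr)&\text{if }t'<t,\\ *&\text{otherwise.}\end{cases}
$$
Let $\varphi_t$ be the 2-CSP from Lemma~\ref{lem:pcpp} for the set of records of legal $t$-prefixes, and call its input variables $W(t',i)$. By repeating constraints cyclically, and halving $\beta$, assume that all the $\varphi_t$ have equally many constraints. Let $X_t$ consist of the variables of $\varphi_t$ and $m$ new variables $Y_1,\dots,Y_m$. Choose $\eta\le\delta$ so small that, with $\xi=11\eta/(\beta\delta)$,
$$
7\eta<\beta,\qquad 4\eta+\xi<\Delta/2,\qquad \eta+\xi\le\theta-\theta_0 .
$$

\paragraph{Construction.} For $t=1,\dots,K$, Merlin sets the entries of a table $B_t:X_t^h\to\Sigma_0^h$, and Arthur then sets $r^t\in\Z_q^\ell$. Finally, Merlin sets a variable $z_u$ for each sample $u$.

A random sample consists of $T$ independent \emph{blocks}. Block $b$ has a uniform time $t_b\in[K]$ and $T$ independent pairs $(i_{b,j},C_{b,j})$, where $i_{b,j}$ is uniform in $[m]$ and $C_{b,j}$ is a uniform constraint of $\varphi_{t_b}$. The samples are equally likely, and there are polynomially many. For each $(b,j)$, a well-formed $z_u$ gives a pair $(e_{b,j},g_{b,j})\in\{0,1\}\times\Z_q$ and two values satisfying $C_{b,j}$. The alphabet $\Sigma=\Sigma_0^{\max(h,3T^2)}$ suffices.

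Each block $b$ has a view over $X_{t_b}$. It has three kinds of slots, and each kind has total mass $1/3$, spread uniformly.
\begin{itemize}
\item For each $j$, a \emph{code slot} carries the variable $Y_{i_{b,j}}$ and the value $e_{b,j}$.
\item For each $(a,j)\in[T]^2$, a \emph{record slot} carries the variable $W(t_a,i_{a,j})$. Its value is $(e_{a,j},g_{a,j})$ if $t_a<t_b$, and $*$ otherwise.
\item For each $j$, two \emph{proof slots} carry the variables of $C_{b,j}$ and the values that $z_u$ gives them.
\end{itemize}
The claims of block $b$ are $r^{t_b}(\bar i_{b,j})=g_{b,j}$, for $j\in[T]$. The game $\psi$ picks $u$ and $b$ uniformly, and runs the test on this view and these claims with the table $B_{t_b}$.

\paragraph{Completeness.} Merlin follows a winning strategy for $\cP$ with $\rho_t=r^t$. At time $t$ he holds a legal $t$-prefix $\tau_t$. He extends $W_{\tau_t}$ to a satisfying assignment of $\varphi_t$, sets $Y=\Enc(\tau_t)$, and sends the honest table of this assignment. At the end he puts $e_{b,j}=\Enc(\tau_{t_b})_{i_{b,j}}$ and $g_{b,j}=r^{t_b}(\bar i_{b,j})$, and takes the values for $C_{b,j}$ from his assignment at time $t_b$. All constraints hold.

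\paragraph{Soundness: safe plays.} Suppose $\cP$ is resilient, and fix a strategy for Merlin. Let $\List(t)$ be the set of $t$-prefixes whose codeword is at distance less than $\Delta/2$ from $(f_\kappa(Y_i))_{i\in[m]}$ for some key $\kappa$ of $B_t$. Each key contributes at most one prefix, so $|\List(t)|\le|\cP|^{O(1)}$. The list is determined before $r^t$ is drawn.

Call a play \emph{safe} if, for every $t$ and every $\tau'\in\List(t)$, the string $r^t$ has agreement less than $\theta_0$ with every member of $\Esc(\tau')$. A play is unsafe with probability at most $|\cP|^{O(1)}2^{\zeta\ell}2^{-2\zeta\ell}$, which is at most $\delta$ if $C$ is large enough. From now on fix a safe play. The only remaining randomness is the choice of $u$ and $b$.

\paragraph{Soundness: typical samples.} A \emph{description for block $b$} consists of an index in $[h]$, a sequence of $M$ slots of that block's view, and $M$ values. Given $u$, it yields a key for $B_{t_b}$ and so an assignment $f:X_{t_b}\to\Sigma_0$. Let $\tau_f$ be a legal $t_b$-prefix whose record is nearest to the $W$-part of $f$, with ties broken by a fixed rule. If there is no legal $t_b$-prefix, use a fixed illegal one.

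Call $u$ \emph{typical} if the following holds for all blocks $a,b$, every assignment $f$ described for $b$, and every assignment $f'$ described for $a$. Each of the five fractions below is within $\eta$ of the corresponding fraction over the whole space, which is named in parentheses.
\begin{itemize}
\item[(T1)] The fraction of $j$ for which $f$ violates $C_{b,j}$ (all constraints of $\varphi_{t_b}$).
\item[(T2)] The fraction of pairs $(a',j)$ for which $f$ and $W_{\tau_f}$ differ at $(t_{a'},i_{a',j})$ (all of $[K]\times[m]$).
\item[(T3)] The fraction of blocks $a'$ with $t_{a'}\in G(\tau_f)\cup\{t_b\}$ (all of $[K]$).
\item[(T4)] If $t_a<t_b$, the fraction of $j$ for which $f'(Y_i)\ne\Enc(\tau_f[t_a])_i$ at $i=i_{a,j}$ (all $i\in[m]$).
\item[(T5)] If $t_a<t_b$, the fraction of $j$ for which challenge number $t_a$ of $\tau_f$ agrees with $r^{t_a}$ at $\bar i_{a,j}$ (all of $[\ell]$).
\end{itemize}
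Fix the blocks and the two descriptions. For (T2) and (T3), apply Lemma~\ref{lem:sample} to the sequence of blocks: $f$ and $\tau_f$ depend only on block $b$ and at most $M$ other blocks. For (T1), (T4) and (T5), first condition on all the times and on every block but the one whose pairs are being counted. Then apply Lemma~\ref{lem:sample} to the $T$ pairs of that block, of which $f$ and $f'$ together depend on at most $2M$. There are $\poly(T)$ choices of blocks and descriptions, since $h$, $M$ and $\Sigma_0$ do not depend on $T$. So for a large enough constant $T$, at most a $\delta$ fraction of samples are atypical.

\paragraph{Soundness: few strong blocks.} We claim that a typical $u$ has at most $4\delta T$ blocks whose views are strong. Suppose it has one, and let $b$ be a strong block with $t_b$ as large as possible. Lemma~\ref{lem:compress} gives a described assignment $f$ that differs from the view of $b$ on at most a $3\eta$ fraction of the slots of each kind.

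This $f$ violates at most a $6\eta$ fraction of the $C_{b,j}$, so by (T1) it violates at most a $7\eta$ fraction of $\varphi_{t_b}$. Hence $\tau:=\tau_f$ is legal, and $W_\tau$ is within $7\eta/\beta$ of the $W$-part of $f$. By (T2), the values in the record slots differ from $W_\tau$ on at most a fraction $3\eta+\eta+7\eta/\beta\le\xi\delta$ of those slots. Call block $a$ \emph{accurate} if they differ on at most $\xi T$ of the slots $(a,j)$. By Markov's inequality, at most $\delta T$ blocks are inaccurate.

Let $a$ be strong and accurate, with $t_a<t_b$, and let $\rho$ be challenge number $t_a$ of $\tau$. Apply Lemma~\ref{lem:compress} to the view of $a$. It gives an $f'$ with $f'(Y_{i_{a,j}})=e_{a,j}$ for all but a $3\eta$ fraction of $j$. By accuracy and (T4), the $Y$-part of $f'$ is within $4\eta+\xi<\Delta/2$ of $\Enc(\tau[t_a])$. Therefore $\tau[t_a]\in\List(t_a)$.

At least a $\theta$ fraction of the claims of block $a$ are true. By accuracy and (T5), $\rho$ has agreement at least $\theta-\xi-\eta\ge\theta_0$ with $r^{t_a}$. The play is safe, so $\rho\notin\Esc(\tau[t_a])$. That is, $t_a\in G(\tau)$.

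So every strong accurate block has its time in $G(\tau)\cup\{t_b\}$. Since $\tau$ is legal, this set has density at most $\delta+1/K\le2\delta$. By (T3) there are at most $3\delta T$ such blocks. Adding the inaccurate blocks proves the claim.

Finally, unsafe plays contribute at most $\delta$ to the expected value, atypical samples at most $\delta$, and strong blocks of typical samples at most $4\delta$. By~\eqref{eq:test}, $\opt(\psi)\le s_0+7\delta<s$.
\end{proof}

\subsection{Constructing resilient protocols}

Let $\chi$ be a general game with $R$ rounds. Pad Arthur's moves so that they all lie in $\Z_{q'}^m$. For $J\subseteq[R]$, let $w(J)$ be the fraction of constraints that read an Arthur variable from a round in $J$. A \emph{schedule} is a sequence of nonempty intervals $I_1<\dots<I_R$ in $[K]$. It is \emph{finished} in a $t$-prefix if $\max I_R<t$.

\begin{mylem}\label{lem:schedule}
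Fix $\gamma,\zeta\in(0,1)$ and $C>0$. Given $\chi$, $K$ and a family $\cF$ of schedules, one can construct in time $\poly(|\chi|,K,|\cF|)$ a $K$-round protocol $\cP$ with $\ell\ge C\log|\cP|$, which is winnable if $\opt(\chi)=1$. It has escape sets of size at most $2^{\zeta\ell}$ with the following property. If a schedule of $\cF$ is finished in a legal prefix $\tau$, and $J=\{j:I_j\cap G(\tau)=\emptyset\}$, then
$$
w(J)\ge1-\opt(\chi)-\gamma .
$$
\end{mylem}

\begin{proof}
Take $H_1,\dots,H_N:\Z_q^{K\ell}\to\Z_{q'}^m$ from Lemma~\ref{lem:sampler}, with error $\gamma/R$. For each schedule, the protocol runs $N$ copies of $\chi$. When $I_j$ ends, its challenges are concatenated and padded with zeros to a string $v\in\Z_q^{K\ell}$. Copy $i$ receives $H_i(v)$ as Arthur's $j$-th move. Merlin's next message contains his replies in all copies. A prefix is legal if, for every finished schedule, all constraints hold in all copies. If $\opt(\chi)=1$, the protocol is winnable.

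For $J\subseteq[R]$ and a position of $\chi$, let $V_J$ be the optimal expected value from that position when every constraint counted by $w(J)$ is treated as satisfied. Initially $V_J\le\opt(\chi)+w(J)$. Merlin's moves cannot increase $V_J$. Arthur's moves in rounds of $J$ leave it unchanged, and his other moves preserve it in expectation.

Fix a schedule, an index $j$, and a prefix that has reached the start of $I_j$. The positions of the $N$ copies before Arthur's $j$-th move are then determined. Call a concatenation $v$ \emph{bad} if, for some $J$, it increases the average of $V_J$ over the copies by more than $\gamma/R$. By Lemma~\ref{lem:sampler}, at most $2^R\,2^{O(m+\log(K\ell R/\gamma))}$ concatenations are bad.

For a $t$-prefix $\tau'$, let $\Esc(\tau')$ consist of the round-$t$ challenges of all bad concatenations, over all schedules and indices $j$ with $t\in I_j$. Its size is at most $|\cF|\,2^{R+O(m+\log(K\ell R/\gamma))}$. Since $|\cP|=\poly(|\chi|,K,|\cF|,\ell)$, a polynomially large $\ell$ makes this at most $2^{\zeta\ell}$ and also gives $\ell\ge C\log|\cP|$.

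Now take $\tau$ and $J$ as in the statement. For $j\notin J$, some challenge in $I_j$ lies outside its escape set, so the concatenation for $I_j$ is not bad. The average of $V_J$ therefore rises by at most $\gamma$ in total. It ends at $1$, because $\tau$ is legal. Hence $1\le\opt(\chi)+w(J)+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many} for $s>s^*$]
Take $\delta,\zeta,C,\Sigma$ from Lemma~\ref{lem:compile}. We are given a game $\chi$ with either $\opt(\chi)=1$ or $\opt(\chi)\le s'$, where $s'=1/3$ in part (\ref{thm:many}.ii). Apply Lemma~\ref{lem:schedule} with $\gamma=(1-s')/3$. In the NO case, every schedule finished in a legal prefix has
\begin{equation}\label{eq:miss}
w(J)\ge2\gamma>0 .
\end{equation}
It remains to choose $K\ge1/\delta$ and $\cF$ so that~\eqref{eq:miss} forces $|G(\tau)|\le\delta K$ for every legal $\tau$. Lemma~\ref{lem:compile} then completes the reduction.

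\emph{Part (\ref{thm:many}.ii).} Let $K=\lceil R/\delta\rceil$, and let $\cF$ consist of all schedules whose intervals are single rounds. There are at most $2^K=\poly(n)$ of them. If $G(\tau)$ had $R$ elements, they would form a finished schedule with $J=\emptyset$, contradicting~\eqref{eq:miss}. So $|G(\tau)|<R\le\delta K$.

\emph{Part (\ref{thm:many}.iii).} Let $\chi$ have arity $k'$. Put $n_j=1+\lfloor R\,w(\{j\})\rfloor$ and $S=\sum_jn_j\le(k'+1)R$. Let $\lambda=2\gamma/(k'+1)$, and choose $d$ with $(1-\lambda)^d\le\delta/2$. Identify the rounds, in order, with the leaves of $\lceil2/\delta\rceil$ complete $S$-ary trees of depth $d$. Thus $K=\lceil2/\delta\rceil S^d=O(R^d)$. Each internal node contributes one schedule: $I_1$ consists of the leaves below its first $n_1$ children, $I_2$ of the leaves below the next $n_2$ children, and so on.

Let $\tau$ be a legal $t$-prefix, and consider a tree all of whose leaves precede $t$. Every schedule in this tree is finished. By~\eqref{eq:miss}, at each internal node the number of children with no leaf in $G(\tau)$ is at least
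$$
\sum_{j\in J}n_j\ge R\,w(J)\ge2\gamma R\ge\lambda S .
$$
So at most a fraction $(1-\lambda)^d\le\delta/2$ of the tree's leaves lie in $G(\tau)$. At most one tree of any other kind meets $G(\tau)$, and it has at most $\delta K/2$ leaves. Hence $|G(\tau)|\le\delta K$.

\emph{Part (\ref{thm:many}.i).} Hardness follows from part (\ref{thm:many}.iii) and Theorem~\ref{thm:cfls}. Membership holds because $\opt(\psi)=1$ is a quantified Boolean statement of polynomial size.
\end{proof}

\section{Questions for Further Research}

\begin{itemize}
\item Drucker~\cite{Dru} asked whether the one-round problem stays $\prAM$-complete when every variable occurs in a bounded number of constraints. We have not settled this. Arthur's variables occur polynomially often in our instances.

\item Does (\ref{thm:many}.ii) hold when $R$ is superlogarithmic but $n^{o(1)}$? We do not know a proof for any constant gap. By (\ref{thm:many}.iii), any constant gap would yield the optimal one, with $R^{O(1)}$ rounds.

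\item What is the threshold for a fixed alphabet $\Sigma$, and in particular for Boolean 3-CSPs? Claim~\ref{clm:alphabet} shows that membership in $\NP$ extends strictly beyond $s^*$.
\end{itemize}

\end{document}
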